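\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\F{\mathbb F}
\def\CP{\mathbb{CP}}
\def\QZ{\Q/\Z}
\def\Zpi{\Z/p^{\infty}}
\def\rttau{\tau^{1/2}}
\def\Hom{\mathrm{Hom}}
\def\Map{\mathrm{Map}}
\def\Tr{\mathrm{Tr}}
\def\MSpin{\mathit{MSpin}}
\def\pairing#1#2{\langle #1 , #2 \rangle}

\begin{document}
\title{Recovering the level of classical spin-Chern-Simons from its action}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jenquin showed that the spin-Chern-Simons action of a virtual
representation on 3-manifolds depends only on a topological level.
We define the level in every dimension $n \equiv 3 \pmod 4$ and find
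the exact range in which the action determines it in turn.  It does so
for all compact Lie groups if $n \leq 19$.  For every $n \geq 23$ some
finite 3-group has a virtual representation with nonzero level and
trivial action.  The ambiguity can have $p$-torsion exactly when $p$ is
odd and $n \geq 2p^2+5$.  In general the action determines the
representation on the skeleton of $BG$ of dimension $2n/3$, but not
beyond dimension $3n/4+o(n)$.  The examples come from a Kan-Thurston
theorem for finite groups.
\end{abstract}

A Chern-Simons theory is named by its level.  On oriented 3-manifolds
the level is a class in $H^4(BG;\Z)$, and the action is built from it.
On spin manifolds Jenquin \cite{J} proceeds in the opposite order.  He
starts from a real virtual representation $\rho$ of a compact Lie group
$G$, couples the Dirac operator of a closed spin 3-manifold $X$ to a
$G$-connection $A$, and takes for the action
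$$
\rttau_X(D_{\rho A}) = \exp \pi i \, \xi(D_{\rho A}).
$$
Only afterwards does he extract a level.  His theorem \cite[\S 1.6]{J}
says that, for $\rho$ oriented and of rank zero, the action depends only
on the class of $\rho$ in $E^4(BG) = [BG, P_4BSO]$.  Here $P_d$ denotes
the Postnikov section that retains the homotopy groups through degree $d$.

The same formula makes sense in dimension $8k+3$, and in dimension
$8k+7$ if $\rho$ is quaternionic.  In dimension $n$ the level becomes the
class of $\rho$ in the Postnikov section $P_{n+1}$.  One would like the
level to classify these theories, and so one asks, ``Do two
representations have the same action exactly when they have the same
level?''  The question is also a physical one, since triviality of the
exponentiated $\eta$-invariant is the criterion for a system of chiral
fermions to be free of anomalies (see for instance \cite{Wi}).

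In the lowest dimensions the answer is implicit in the literature.  Freed
and Hopkins \cite{FH} describe the passage from free fermions to
invertible field theories as the Anderson dual of the Atiyah-Bott-Shapiro
map $\alpha : \MSpin \to ko$; see also \cite{DKS}.  This map is
8-connected, which gives a positive answer for $n = 3, 7$.  Explicit
three dimensional invariants are found in \cite{BM} and \cite{CKTY}.
The bosonic version of the question has a negative answer: Saito,
Tachikawa and Zhang \cite{STZ} use Thom's nonrepresentable cycle to
write down a nonzero Dijkgraaf-Witten level that is trivial on all
7-manifolds.  It is also classical that bordism need not map onto
connective $K$-homology \cite{CS, JW}.  But this does not decide our
question, because a $K$-theory class on a complex has no reason to come
from a representation.

Here is what we prove.  No hypothesis is made on the rank or the
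orientability of $\rho$.  The level always determines the action.  The
converse holds for every compact Lie group if $n \leq 19$, and it fails
in every dimension $n \geq 23$.  More precisely, the levels with trivial
action form a finite group, and a prime $p$ divides its order for some
$G$ if and only if
$$
p \text{ is odd} \quad \text{and} \quad n \geq 2p^2+5 .
$$
In that case $G$ can be taken to be a finite $p$-group
(Theorem \ref{main}).  So for the real representations of \cite{J} the
converse holds in dimensions 3, 11 and 19 and fails from 27 on.

We also measure the failure.  The level records $\rho$ on the
$(n+1)$-skeleton of $BG$.  The action always determines $\rho$ on the
skeleton of dimension $\lfloor 2(n+1)/3 \rfloor$, but in general not
beyond dimension $3n/4+o(n)$ (Theorem \ref{loss}).

The negative results rest on a realization theorem: through any range of
dimensions, a $K$-theory class on a simply connected finite complex with
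finite homology is a stable retract of a virtual representation of a
finite group (Theorem \ref{realize}).  Our construction follows Kan and
Thurston \cite{KT} and Maunder \cite{Ma}, and uses the mitosis of
Baumslag, Dyer and Heller \cite{BDH}.  The additional point is to keep
every space good in the sense of Serre \cite{Se}, so that one can pass to
finite quotients.  Dwyer, Schick and Stolz \cite{DSS} used \cite{BDH} in
a similar way to move a mod 3 example from a complex to an infinite
group.  Achinger's theorem \cite{Ac} that affine schemes in positive
characteristic are $K(\pi,1)$ spaces is a related profinite statement.

Two questions remain open here.  We do not determine the asymptotic
constant, which lies between $2/3$ and $3/4$, and we do not know whether
the converse can fail for a connected group.

In Section 1 we express the action and the level as characters of two
homology groups and state the theorems.  Section 2 compares these groups
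and proves the positive results.  Section 3 contains the realization
theorem, and Section 4 the counterexamples.  Two computations are put off
to an appendix.

\section{The Action and Its Level}

\subsection{A review of $\xi$-invariants and the mod $k$ index theorem}

Throughout, $n \equiv 3 \pmod 4$ and $m = n+1$.  Let $R_n(G)$ be the
Grothendieck group of real representations of $G$ if $n \equiv 3 \pmod 8$,
and of quaternionic representations if $n \equiv 7 \pmod 8$.  We fix a
cell structure on $BG$ with finite skeleta $BG^{(d)}$.  In either case
$\rho \in R_n(G)$ defines a class in $KO^{m-4}(BG^{(d)})$.

In dimensions $n$ and $m$ the Dirac operators twisted by $\rho$ are
quaternionic.  So on a closed Riemannian spin $n$-manifold $X$ the
invariant $\xi = (\eta + \dim \ker)/2$ of \cite{APS} jumps only by even
integers, and the action $\rttau_X(D_{\rho A})$ is smooth.  It is
multiplicative in $\rho$.  Along a path of metrics and connections
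\begin{equation}\label{variation}
\frac{\xi_1}{2} - \frac{\xi_0}{2} \equiv
\frac12 \int_{[0,1] \times X} \widehat{A}\; ch(\rho) \pmod 1 ,
\end{equation}
where the integrand is the usual Chern-Weil form.  We say that $\rho$ has
{\it trivial action} if $\rttau_X(D_{\rho A}) = 1$ for every $X$, every
metric and every $G$-connection $A$.

For a finite complex $B$ there is a Kronecker pairing
$$
KO^{m-4}(B) \times KO_m(B;\QZ) \longrightarrow KO_4(pt;\QZ) = \QZ .
$$
Anderson's universal coefficient theorem \cite{An, Y} says that it
induces an isomorphism
\begin{equation}\label{duality}
KO^{m-4}(B) \otimes \widehat{\Z} \cong \Hom(KO_m(B;\QZ), \QZ).
\end{equation}
In particular the pairing detects every nonzero element of $KO^{m-4}(B)$.
Since $\pi_jKO = 0$ for $-4<j<0$, we also have, with coefficients in
$\Z$ or $\QZ$,
\begin{equation}\label{connective}
ko_i(B) \cong KO_i(B) \quad \text{if } \dim B \leq i+1 .
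\end{equation}

We write $\Omega_*$ for spin bordism.  Every element of
$\Omega_m(BG;\QZ)$ is represented, for some $k$, by a $\Z/k$-manifold.
This is a compact spin $m$-manifold $W$ with a $G$-bundle, whose boundary
consists of $k$ copies of one $n$-manifold $X$ with a $G$-bundle.  Choose
a metric and a connection that are products near the boundary and agree
on the $k$ copies.  The mod $k$ index theorem of Freed and Melrose
\cite{FM}, in its real form \cite{Z, R}, states that
\begin{equation}\label{modk}
\pairing{\rho}{\alpha[W]} \equiv
\frac{1}{2k} \int_W \widehat{A}\; ch(\rho) - \frac{\xi(D_{\rho A})}{2}
\pmod 1 ,
\end{equation}
where $\xi$ is computed on $X$.  (The quaternionic case reduces to the
real one on multiplying by $S^4$ with its Bott class.)

\subsection{The level in higher dimensions}

We define the {\it level} $\lambda_n(\rho)$ to be the class of $\rho$ in
$[BG, P_m(\Z \times BO)]$ or in $[BG, P_m(\Z \times BSp)]$, as the case
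may be.  By obstruction theory $\lambda_n(\rho) = 0$ if and only if
$\rho$ vanishes in $KO^{m-4}(BG^{(m)})$.  For $n = 3$ and $\rho$ oriented
of rank zero this is the level of \cite{J}.

The next proposition is the form of the description in \cite{FH} that we
need.

\begin{proposition}\label{characters}
Let $\rho \in R_n(G)$.
\begin{enumerate}
\item $\lambda_n(\rho) = 0$ if and only if $\rho$ annihilates
$ko_m(BG;\QZ)$.
\item $\rho$ has trivial action if and only if it annihilates the image of
$$
\alpha : \Omega_m(BG;\QZ) \longrightarrow ko_m(BG;\QZ).
$$
\end{enumerate}
\end{proposition}

\begin{proof}
Every class in $ko_m(BG;\QZ)$ comes from $BG^{(m)}$.  So (1) follows from
\eqref{duality} and \eqref{connective}.

To prove (2), note that $\rho$ is self-dual, so that $ch_i(\rho) = 0$ for
odd $i$.  For even $i \leq m/2$ let $V_i$ be a product of K3 surfaces of
dimension $m-2i$.  Then $\widehat{A}(V_i) \neq 0$.

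Suppose the action is trivial.  By continuity the integral in
\eqref{variation} then vanishes for every path.  First take the trivial
connection on $V_2 \times S^3$ and vary the metric through the Berger
spheres, along which $\xi$ is not constant mod 1 \cite{Hi}.  This shows
that $\rho$ has rank zero.  Next let $i \geq 2$ be even, and take
$X = V_i \times S^{2i-1}$ with the round metric on the sphere.  Use the
connections $t \eta \otimes a$, where $\eta$ lies in the Lie algebra of
$G$ and $a$ is a contact form on the sphere.  The integral is a nonzero
multiple of $\Tr\, \dot\rho(\eta)^i$, which must therefore vanish.  Hence
the form $ch(\rho)$ is identically zero through degree $m$.  Now both
terms on the right of \eqref{modk} vanish.

Conversely, suppose $\rho$ annihilates the image.  A closed $W$ is a
$\Z/k$-manifold for every $k$, so $\int_W \widehat{A}\, ch(\rho) = 0$.
Suppose some $ch_i(\rho) \in H^{2i}(BG;\Q)$ with $i \leq m/2$ were
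nonzero, and take $i$ least.  Some closed spin $2i$-manifold $U \to BG$
detects it, and then $W = V_i \times U$ gives a contradiction.  By the
Chern-Weil isomorphism the form $ch(\rho)$ again vanishes through degree
$m$.  Finally, $\Omega_n(BG)$ is finite because
$H^{\rm odd}(BG;\Q) = 0$.  Thus every $X$ with a $G$-bundle occurs in some
$\Z/k$-manifold, and \eqref{modk} gives $\xi/2 \equiv 0$.
\end{proof}

\subsection{The defect of the level}

By Proposition \ref{characters} a representation of level zero has
trivial action.  So we may define the {\it defect}
$$
N_n(G) = \{ \rho \in R_n(G) \text{ with trivial action} \} \, / \,
\{ \rho : \lambda_n(\rho) = 0 \} .
$$
The same proposition gives an injection
\begin{equation}\label{coker}
N_n(G) \hookrightarrow \Hom(C, \QZ),
\end{equation}
where $C$ is the cokernel of the map $\alpha$ in part (2).  As $\alpha$ is
rationally onto, $C$ is a quotient of the torsion subgroup of $ko_n(BG)$.
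Hence $N_n(G)$ is finite.

\begin{theorem}\label{main}
Let $n \equiv 3 \pmod 4$.  For a prime $p$ the following are equivalent.
\begin{enumerate}
\item $p$ divides the order of $N_n(G)$ for some compact Lie group $G$.
\item $p$ divides the order of $N_n(G)$ for some finite $p$-group $G$.
\item $p$ is odd and $n \geq 2p^2+5$.
\end{enumerate}
In particular, the level is a complete invariant of the action for all
compact Lie groups if and only if $n \leq 19$.  If
$H^{\rm odd}(BG;\Z)$ has no odd torsion, it is a complete invariant for
$G$ in every dimension $n$.
\end{theorem}

\begin{remark}
For $n=3$ the theorem says that the action of $\rho$ is trivial exactly
when its rank, $w_1$, $w_2$ and $\frac12 p_1$ all vanish.  The last
sentence of the theorem covers $U_N$, $SU_N$, $Sp_N$, $O_N$, $SO_N$,
$Spin_N$, $G_2$ and all finite 2-groups.
\end{remark}

Let $d(n)$ be the largest $d$ such that, for every compact Lie group $G$,
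every $\rho \in R_n(G)$ with trivial action vanishes on $BG^{(d)}$.
Theorem \ref{main} says that $d(n) > n$ exactly when $n \leq 19$.

\begin{theorem}\label{loss}
We have $\lfloor 2(n+1)/3 \rfloor \leq d(n) \leq 3n/4 + o(n)$.  The
examples that give the upper bound are finite 3-groups.
\end{theorem}

\section{Recovering the Level from the Action}

\subsection{Dependence on the prime}

For odd $p$ recall that $\MSpin_{(p)} \simeq MSO_{(p)}$ is a wedge of
suspensions of $BP$, with homotopy in degrees divisible by 4.  Likewise
$ko_{(p)}$ is a wedge of copies $\Sigma^{4j}\ell$, $j \geq 0$, of the
Adams summand.  The cohomology $H^*(\ell;\F_p)$ is the quotient of the
Steenrod algebra by the left ideal on the Milnor primitives $Q_0, Q_1$.
Its first class of odd degree is $Q_2$, in degree $2p^2-1$.

By \eqref{coker}, the next proposition proves the implication
$(1) \Rightarrow (3)$ in Theorem \ref{main}, as well as the last sentence
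of that theorem.

\begin{proposition}\label{onto}
Let $B$ be a connected complex with finite skeleta.  The map
$\alpha : \Omega_m(B;\Zpi) \to ko_m(B;\Zpi)$ is onto in each of the
following cases:
\begin{enumerate}
\item $p = 2$;
\item $p$ is odd and $H^{\rm odd}(B;\Z_{(p)}) = 0$;
\item $p$ is odd and $m \leq 2p^2+2$.
\end{enumerate}
\end{proposition}

\begin{proof}
At the prime 2 the map of spectra $\alpha$ has a section, by the splitting
of Anderson, Brown and Peterson \cite{ABP}.  This proves (1).

Let $p$ be odd and let $F$ be the fiber of $\MSpin_{(p)} \to ko_{(p)}$.
This map is onto on homotopy, so the groups $\pi_iF$ are free and vanish
unless $4 \mid i$.  We must show that the boundary map
$$
\partial : ko_m(B;\Zpi) \longrightarrow F_{m-1}(B;\Zpi)
$$
is zero.  In case (2) we have $H_{\rm odd}(B;\Zpi) = 0$, so the target
vanishes.

To prove (3), observe that $H^{i+1}(ko;\pi_iF) = 0$ for $i < 2p^2-2$.
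So the map of spectra $\partial$ lifts to $\Sigma F'$, where $F'$ is the
cover of $F$ with homotopy in degrees $\geq 2p^2-2$.  If $m<2p^2+2$ then
$m \leq 2p^2-2$, and $F'_{m-1}(B;\Zpi) = 0$.  If $m = 2p^2+2$ then this
group is a finite sum of copies of $H_3(B;\Zpi)$, naturally in $B$.  So
it is enough to show that every natural homomorphism
$$
\theta : ko_m(B;\Zpi) \longrightarrow H_3(B;\Zpi)
= \Hom(H^3(B;\Z), \Zpi)
$$
is zero.  If $\theta(x) \neq 0$, then $\theta(x)$ has nonzero image under
some map $B \to K(\Z,3)$.  But Proposition \ref{kz3} of the appendix says
that $ko_m(K(\Z,3);\Zpi)$ comes from a point, and $\theta$ vanishes on a
point.
\end{proof}

\subsection{What survives in high dimensions}

Together with \eqref{duality} and Proposition \ref{characters}, the
following gives the lower bound in Theorem \ref{loss}.

\begin{proposition}\label{twothirds}
If $B$ is a finite complex of dimension $k \leq 2m/3$, then
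$\Omega_m(B;\QZ) \to KO_m(B;\QZ)$ is onto.
\end{proposition}

\begin{proof}
At the prime 2 this follows from \cite{ABP} and \eqref{connective}.  So
localize at an odd prime $p$.  It suffices to treat the coefficients
$\Z/p^a$.  Let $Z$ be the $(m+4)$-fold suspension of the
Spanier-Whitehead dual of $B_+ \wedge (S^0 \cup_{p^a} e^1)$.  We must
show that $\MSpin^4(Z) \to KO^4(Z)$ is onto.  The cells of $Z$ lie in
dimensions from $c = m+3-k$ to $m+4$, and $m+4 \leq 3c \leq pc$.

We claim that $Z$ is a retract of $\Sigma^\infty \Omega^\infty Z$.  The
Goodwillie tower of the latter converges.  Its first stage is $Z$, and its
$r$th layer is $D_r = (Z^{\wedge r})_{h\Sigma_r}$ \cite{AK}.  The $r$th
stage is pulled back from the $(r-1)$st along a map to the Tate spectrum
$(Z^{\wedge r})^{t\Sigma_r}$ \cite{Ku}.  For $r<p$ the Tate spectrum is
trivial, so the fibration splits.  For $r \geq p$ the spectrum
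$\Sigma D_r$ is $pc$-connected, so $[Z,\Sigma D_r] = 0$.  Thus the
identity of $Z$ lifts up the whole tower, as claimed.

By compactness $Z$ is then a $p$-local retract of $\Sigma^\infty B'$ for a
finite connected complex $B'$.  Conner and Floyd \cite{CF} show that
$\widetilde{MSp}{}^4(B') \to \widetilde{KO}{}^4(B')$ is onto for every
such complex.  This map factors through spin cobordism, and surjectivity
passes to retracts.
\end{proof}

\section{Representations of Finite Groups}

We call a map {\it stably split} if it has a homotopy section on
suspension spectra.  Our aim in this section is to move a $K$-theory class
from a finite complex to a finite group along such maps.

\subsection{Good complexes}

Adapting Serre's term \cite{Se}, we call a connected finite complex $T$
{\it good} if, for every prime $p$, every mod $p$ cohomology class of
positive degree on a finite cover of $T$ dies on some further finite
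cover.  Classes of degree one always die, so graphs are good.  By the
K\"unneth formula $B \times B$ is good whenever $B$ is.

\begin{proposition}\label{factor}
Let $T$ be good.  Let $Z$ be a connected simple space with finitely many
nonzero homotopy groups, all of them finite.  Then
$$
\mathrm{colim}_G\, [BG,Z] \longrightarrow [T,Z]
$$
is a bijection, where $G$ runs over the finite quotients of $\pi_1T$.
\end{proposition}

\begin{proof}
Let $T_G$ be the cover with group $G$, and take the colimit of the
spectral sequences
$H^s(G;H^t(T_G;\F_p)) \Rightarrow H^{s+t}(T;\F_p)$.  By goodness the rows
$t>0$ die, so that $\mathrm{colim}\, H^*(G;\F_p) \cong H^*(T;\F_p)$.  Thus
$$
\mathrm{hocolim}_G\, \Map(BG,Z) \longrightarrow \Map(T,Z)
$$
is a weak equivalence when $Z = K(\F_p,i)$.  Filtered homotopy colimits
commute with homotopy pullbacks.  A general $Z$ is built from the spaces
$K(\F_p,i)$, for various $p$ and $i$, by finitely many principal
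fibrations.
\end{proof}

We call a map $B \to T$ of connected complexes {\it full} if every finite
index subgroup of $\pi_1B$ contains the preimage of a finite index
subgroup of $\pi_1T$.  A composite of full maps is full.  The next
criterion is familiar for groups \cite{GJZ}.

\begin{proposition}\label{graph}
Let $T$ be a connected finite graph of spaces.  If its vertex and edge
spaces are good and map fully to $T$, then $T$ is good.
\end{proposition}

\begin{proof}
Let $T'$ be a finite regular cover of $T$, and let $V$ be a vertex or edge
space.  Its preimage in $T'$ is a union of copies of a regular cover $V'$.
By goodness some finite regular cover $V''$ of $V$ kills all of
$H^{>0}(V';\F_p)$.  By fullness there is a finite regular cover of $T$
that dominates $T'$ and whose restriction to $V$ dominates $V''$.  So in
the colimit over finite covers of $T$, the preimages of the vertex and
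edge spaces have no cohomology in positive degrees.  The Mayer-Vietoris
sequence now shows that every class of degree $\geq 2$ on $T'$ dies.
\end{proof}

\subsection{Mitosis}

Let $B$ be a pointed connected finite complex.  There are three maps
$B \to B \times B$: the inclusions $i_1, i_2$ of the factors, and the
diagonal $\Delta$.  Following \cite{BDH}, we form $\mu B$ by attaching to
$B \times B$ two cylinders $B \times [0,1]$, one running from $i_1$ to
$i_2$ and one from $i_1$ to $\Delta$.  We regard $B$ as a subcomplex of
$\mu B$ by means of $i_1$.

\begin{proposition}\label{mitosis}
Let $B \subset T$ be connected finite complexes and put
$T^+ = T \cup_B \mu B$.
\begin{enumerate}
\item If $2^r > \dim B$ then the inclusion $B \to \mu^rB$ is stably null.
\item The inclusion $T \to T^+$ is full.
\item If $B \to T$ is full then so is $\mu B \to T^+$.  If in addition $B$
and $T$ are good, then $T^+$ and $\mu B$ are good.
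\end{enumerate}
\end{proposition}

\begin{proof}
To prove (1), let $j : B \to \mu B$ be the inclusion.  Stably
$B \times B$ splits as $B \vee B \vee (B \wedge B)$, and
$\Delta = i_1 + i_2 + \bar\Delta$, where $\bar\Delta$ is the reduced
diagonal.  In $\mu B$ the maps $i_1$, $i_2$ and $\Delta$ are all homotopic
to $j$.  Hence $j$ factors stably through
$\bar\Delta : B \to B \wedge B$.  By naturality of $\bar\Delta$ and
induction, $B \to \mu^rB$ factors stably through a map
$B \to B^{\wedge 2^r}$.  The target is $(2^r-1)$-connected, so this map is
null.

To prove (2), put $\Gamma = \pi_1T$ and $\Gamma_0 = \pi_1B$.  The group
$\pi_1T^+$ is generated by $\Gamma$, $\Gamma_0 \times \Gamma_0$ and two
letters $s, t$.  The relations identify the image of $\gamma \in \Gamma_0$
in $\Gamma$ with $(\gamma,1)$, and require that
$$
s(\gamma,1)s^{-1} = (1,\gamma), \qquad t(\gamma,1)t^{-1} = (\gamma,\gamma).
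$$
Let $\varphi : \Gamma \to H$ be a finite quotient and let $\varphi_0$ be
its restriction to $\Gamma_0$.  Let $\Gamma$ act on the set $H \times H$
by left translation through $(\varphi,1)$, and let
$\Gamma_0 \times \Gamma_0$ act through $\varphi_0 \times \varphi_0$.  The
actions of $H$ on $H \times H$ by $(h,1)$, $(1,h)$ and $(h,h)$ are all
free, and so they are conjugate.  We can therefore choose permutations $s$
and $t$ that satisfy the relations.  This gives a finite permutation
representation $\Phi$ of $\pi_1T^+$.  Its kernel on $\Gamma$ is
$\ker\varphi$, which proves (2).  Its kernel on $\Gamma_0 \times \Gamma_0$
is $\ker\varphi_0 \times \ker\varphi_0$.

To prove (3), let $\psi : \pi_1\mu B \to H'$ be a finite quotient.  By
fullness we can choose $\varphi$ so that $\psi$ kills $\ker\varphi_0$.
After replacing $\psi$ by $(\psi,\Phi)$ we may assume that $\psi$ and
$\varphi$ have the same kernel on $\Gamma_0$.  Let $H$ and $H'$ each act
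freely on a set of $|H||H'|$ elements.  The two resulting actions of
$\Gamma_0$ are free actions of the same finite quotient, so after
conjugating they agree.  They then define a finite permutation
representation of $\pi_1T^+$ whose kernel on $\pi_1\mu B$ is $\ker\psi$.
So $\mu B \to T^+$ is full.

Finally, $T^+$ is a graph of spaces with vertex spaces $T$ and
$B \times B$ and with three edge spaces $B$.  The representations $\Phi$
show that all of these map fully to $T^+$.  By Proposition \ref{graph},
$T^+$ is good.  The case $T = B$ shows that $\mu B$ is good.
\end{proof}

\subsection{A Kan-Thurston theorem for good complexes}

\begin{theorem}\label{kt}
For every connected finite complex $Y$ there is a good complex $T$ and a
stably split map $f : T \to Y$.
\end{theorem}

\begin{proof}
We may assume that $Y$ is simplicial.  For each subcomplex $L$ we define
$T(L) = \bigcup_{\sigma \subset L} T(\sigma)$ by induction on dimension.
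For vertices and edges put $T(\sigma) = \sigma$.  If $\dim \sigma \geq 2$
then $T(\partial\sigma)$ is connected, and we put
$$
T(\sigma) = \mu^r T(\partial\sigma), \qquad 2^r > \dim T(\partial\sigma).
$$
Since simplices are contractible, the identity of the 1-skeleton extends
to a map $f : T(Y) \to Y$ with $f(T(\sigma)) \subset \sigma$.

If $L' \subset L$ are connected then $T(L') \to T(L)$ is full.  Indeed, we
can pass from $L'$ to $L$ through connected subcomplexes by adding first
edges and then higher simplices.  When we add an edge the old complex is a
retract of the new one.  When we add a higher simplex we apply
Proposition \ref{mitosis}(2) $r$ times.

Next we show that $T(L)$ is good for connected $L$, by induction on the
number of simplices.  This is clear for graphs.  Otherwise write
$L = L' \cup \sigma$ with $\sigma$ of top dimension.  By induction $T(L')$
and $T(\partial\sigma)$ are good, and we have just seen that the second is
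full in the first.  Now apply Proposition \ref{mitosis}(3) $r$ times.

It remains to split $f$.  Let $S^N$ denote $N$-fold unreduced suspension.
By Proposition \ref{mitosis}(1) we can choose $N$ so that every inclusion
$S^NT(\partial\sigma) \to S^NT(\sigma)$ with $\dim\sigma \geq 2$ is null
homotopic.  Then the identity of the suspended 1-skeleton extends, one
simplex at a time, to a map $s : S^NY \to S^NT(Y)$ that takes $S^N\sigma$
into $S^NT(\sigma)$.  The composite $S^Nf \circ s$ preserves each of the
contractible subcomplexes $S^N\sigma$.  So it is homotopic to the
identity.
\end{proof}

\subsection{Realizing a $K$-theory class}

\begin{theorem}\label{realize}
Let $Y$ be a simply connected finite complex with finite reduced homology.
Let $\zeta \in \widetilde{K}^0(Y)$ and $d \geq \dim Y$.  Then there are a
finite group $G$, a complex virtual representation $\rho$ of $G$, and a
stably split map $\phi : BG^{(d)} \to Y$ such that
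$\phi^*\zeta = \rho|_{BG^{(d)}}$.
\end{theorem}

\begin{proof}
Choose a prime $q_0$ that does not divide the order of
$\widetilde{H}^*(Y)$.  The Adams operation $\psi^{q_0}$ acts on the
Atiyah-Hirzebruch spectral sequence by powers of $q_0$, so it is an
automorphism of the finite group $\widetilde{K}^0(Y)$.  Hence
$\psi^q\zeta = \zeta$ for some power $q$ of $q_0$.  Thus $\zeta$ lifts to
a map $\hat\zeta : Y \to J$, where $J$ is the homotopy fiber of
$\psi^q-1 : BU \to BU$.  This is a simple space with finite homotopy
groups.

Quillen \cite{Q} identifies $J$ with $BGL(\F_q)^+$.  So there is a map
$BGL(\F_q) \to J$ with acyclic homotopy fiber.  The composite
$BGL_N(\F_q) \to J \to BU$ is the class of a virtual representation
$\rho_N$, the Brauer lift of the standard representation minus $N$.

Let $Y_1 \to Y$ be the homotopy pullback of $BGL(\F_q) \to J$ along
$\hat\zeta$.  It is a homology isomorphism, and its stable inverse lands
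in a finite connected subcomplex $Y_2 \subset Y_1$.  We apply
Theorem \ref{kt} to $Y_2$.  The result is a good complex $T$, a stably
split map $f : T \to Y$, and a homomorphism
$\kappa : \pi_1T \to GL_N(\F_q)$ for some $N$.  The two maps $T \to J$
given by $f$ and by $\kappa$ are homotopic.

The homotopy groups of $Y$ are finite, so Proposition \ref{factor} applies
to $P_dY$ as well as to $P_dJ$.  Choose a finite quotient $G$ of $\pi_1T$
through which $\kappa$ factors, and such that $T \to Y \to P_dY$ factors
through a map $g : BG \to P_dY$.  Now $g$ and $\kappa$ give two maps
$BG \to P_dJ$ that agree on $T$.  After enlarging $G$ we may assume that
they are homotopic.

Put $\rho = \kappa^*\rho_N$.  On the $d$-skeleton $g$ lifts to a map
$\phi : BG^{(d)} \to Y$.  The classes $\phi^*\zeta$ and $\rho$ agree as
maps to $P_dBU$, and so they agree in the $K$-theory of $BG^{(d)}$.
Finally, compose a stable section of $f$ with $T \to BG$.  Since
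$\dim Y \leq d$, the result deforms to a stable map $s : Y \to BG^{(d)}$.
The composite of $\phi s$ with $Y \to P_dY$ is the canonical map, which is
injective on homology.  So $\phi s$ is the identity on homology, and hence
a stable equivalence.
\end{proof}

\section{Levels with Trivial Action}

\subsection{From complexes to groups}

Let $w$ generate $\pi_4ko$.  At an odd prime $w$ is invertible in
$\pi_*KO$.

\begin{proposition}\label{transplant}
Let $p$ be odd, and let $Y$ be a simply connected finite complex whose
reduced homology is a finite $p$-group.  Let $n = k+4t$ with $t \geq 0$.
Suppose there is an $x \in \widetilde{ko}_k(Y)$ such that
$w^tx \in \widetilde{KO}_n(Y)$ is not in the image of
$\widetilde\Omega_n(Y)$.  Then there are a finite $p$-group $G$ and a
$\rho \in R_n(G)$ with trivial action whose restriction to $BG^{(k+1)}$
has order divisible by $p$.
\end{proposition}

\begin{proof}
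Since $Y$ is rationally acyclic, the Bockstein identifies its reduced
homology with $\QZ$ coefficients in degree $i+1$ with its reduced integral
homology in degree $i$.  This holds in any homology theory, and we use it
to regard $x$ as an element of $\widetilde{ko}_{k+1}(Y;\Zpi)$.  By
\eqref{duality} there is an $\epsilon \in \widetilde{KO}{}^{m-4}(Y)$ that
annihilates the image of $\Omega_m(Y;\QZ)$ and has
$\pairing{\epsilon}{w^tx} \neq 0$.

Because 2 is invertible, $\epsilon$ is the realification or the
quaternionification of a complex class $\zeta$.  Apply
Theorem \ref{realize} to $\zeta$ with $d \geq \max(m, \dim Y)$.  We obtain
a finite group $G'$, an element $\rho \in R_n(G')$, and a map
$\phi : BG'^{(d)} \to Y$ with a stable section $s$, such that
$\phi^*\epsilon = \rho$.  Every class in $\Omega_m(BG';\QZ)$ comes from
the $d$-skeleton, so $\rho$ has trivial action by
Proposition \ref{characters}.  On the other hand
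$\pairing{\rho}{w^ts_*x} = \pairing{\epsilon}{w^tx} \neq 0$.

Let $G$ be a Sylow $p$-subgroup of $G'$.  The restriction of $\rho$ to $G$
still has trivial action.  By the transfer, $BG \to BG'$ is stably split
at $p$, so $s_*x$ lifts to some $x' \in ko_{k+1}(BG;\Zpi)$.  This class
comes from the $(k+1)$-skeleton, and $\pairing{\rho}{w^tx'}$ is a nonzero
element of $\Zpi$.
\end{proof}

\subsection{The first dimension of failure}

The complex we need is the analogue for $K$-theory of Thom's example
\cite{Th}, with three factors $\Z/p$ in place of two.

\begin{proof}[Proof of Theorem \ref{main}]
Only $(3) \Rightarrow (2)$ remains.  Let $p$ be odd and $n \geq 2p^2+5$.
Let $a_1,a_2,a_3$ be a basis of $H^1((\Z/p)^3;\F_p)$ and put
$y_j = Q_0a_j$.  The $Q_i$ are derivations with $Q_ia_j = y_j^{p^i}$ and
$Q_iy_j = 0$.  So
$$
Q_0Q_1Q_2(a_1a_2a_3) = \pm \det \big( y_j^{p^i} \big)_{0 \leq i \leq 2,\;
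1 \leq j \leq 3} \neq 0 .
$$
Let $B$ be the $(n-2p^2-2)$-fold suspension of $B(\Z/p)^3$, and let $u$ be
the suspension of $a_1a_2a_3$.  Then $Q_2u$ has degree $n$.  Choose
$z \in H_{n+2p}(B;\F_p)$ with $\pairing{Q_0Q_1Q_2u}{z} \neq 0$.

Apply to $z$ the connecting maps
$$
H\F_p \longrightarrow \Sigma H\Z_{(p)} \longrightarrow \Sigma^{2p}\ell
$$
for multiplication by $p$ and by $v_1$.  This gives a class
$x \in \widetilde\ell_n(B) \subset \widetilde{ko}_n(B)$.  Its image
$\bar x$ in mod $p$ homology is a unit multiple of $Q_1Q_0z$, and so
$\pairing{Q_2u}{\bar x} \neq 0$.  But $Q_2$ kills the Thom class of
$\MSpin$, whose mod $p$ cohomology lies in even degrees.  Hence $Q_2u$
vanishes on every spin manifold mapping to $B$.  It follows that $x$ is
not in the image of $\alpha$.

Now let $Y \to B$ be the $n$th stage of a homology decomposition
\cite[Theorem 4H.3]{Ha}.  So $Y$ is a simply connected finite complex of
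dimension at most $n+1$, with the homology of $B$ through degree $n$ and
none above.  The class $x$ lifts to $\widetilde{ko}_n(Y)$, and the lift is
not in the image of $\alpha$ either.  By \eqref{connective} the same holds
in $\widetilde{KO}_n(Y)$.  Proposition \ref{transplant} with $k=n$ now
gives an element of $N_n(G)$ whose order is divisible by $p$.
\end{proof}

\subsection{Failure in high dimensions}

In this subsection $p=3$, and $ko$ and $M = \MSpin$ are localized at 3.
The ring $\Lambda = \pi_*M/3$ is a polynomial ring over $\F_3$ with one
generator in each degree $4i$.  Let $v_1$ be the generator of degree 4,
and let $\nu$ be the $v_1$-adic valuation on $\Lambda$.  The map
$MU \to MSO_{(3)} \simeq M$ gives a complex orientation
$y \in M^2(\CP^\infty)$, and with it an orientation $s$ of $ko$.

Fix a power $r$ of 3 with $r \geq 3$, and put $\gamma = (r-1)/6$.  Let
$\beta \in \widetilde{ko}_{2r}(\CP^r)$ be dual to $s^r$, and let
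$b_r = \pairing{y}{\beta} \in \pi_{2r-2}(M \wedge ko)$.
Proposition \ref{newton} of the appendix provides a homogeneous relation
\begin{equation}\label{relation}
\sum_{i=0}^{e} c_i b_r^i \equiv 0 \pmod 3, \qquad
c_i \in \Lambda, \quad c_0 \neq 0, \quad \nu(c_i) \geq \nu(c_0) + i\gamma .
\end{equation}
We shall build a complex that carries many shifted copies of this
relation.

\begin{proof}[Proof of Theorem \ref{loss}]
Only the upper bound remains.  Consider the finite spectra
$C_j = \Sigma^{-2rj}(\CP^r)^{\wedge j}$, so that
$C_j \wedge C_i = C_{j+i}$.  They carry classes $\beta^j \in ko_0(C_j)$
and $y^j \in M^*(C_j)$, the external powers of $\beta$ and $y$, with
$\pairing{y^j}{\beta^j} = b_r^j$.

Lift the $c_i$ to $\pi_*M$.  By homogeneity the classes $c_iy^i$ all have
the same degree, so they define a map from $C_0 \vee \dots \vee C_e$ to a
suspension of $M$.  By \eqref{relation} this map kills $\sum_i \beta^i$ in
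mod 3 $ko$-homology.  By compactness there are then a finite spectrum $S$,
a class $\theta \in M^*(S)$, and maps $g_i : C_i \to S$ such that
$$
g_i^*\theta = c_iy^i, \qquad
\sum_{i=0}^e (g_i)_*\beta^i = 0 \in ko_0(S;\Z/3).
$$
For $N \geq e$ let $Z$ be the fiber of the map
$$
f : \bigvee_{j=0}^{N} C_j \longrightarrow \bigvee_{j=0}^{N-e} C_j \wedge S
$$
whose component $C_{j+i} \to C_j \wedge S$ is $1 \wedge g_i$ for
$0 \leq i \leq e$, the other components being zero.  The class
$\sum_j \beta^j$ is killed by $f$ mod 3, so it lifts to some
$x \in ko_0(Z;\Z/3)$.

Suppose that $w^tx \in KO_{4t}(Z;\Z/3)$ is the image of a class
$z \in M_{4t}(Z;\Z/3)$.  We claim that $t \geq \gamma(N-e)$.  Let $z_j$ be
the image of $z$ in the homology of $C_j$, and put
$u_j = \pairing{y^j}{z_j} \in \Lambda$.  Since $f$ kills $\sum_j z_j$,
pairing with $y^j \wedge \theta$ gives
$$
c_0u_j + c_1u_{j+1} + \dots + c_eu_{j+e} = 0, \qquad 0 \leq j \leq N-e .
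$$
By \eqref{relation} we get
$\nu(u_j) \geq \min_{1 \leq i \leq e} (i\gamma + \nu(u_{j+i}))$ for these
$j$.  As $\nu \geq 0$, downward induction yields
$\nu(u_j) \geq \gamma(N-e-j)$.  But $u_0$ has degree $4t$, and it is
nonzero because it maps to $w^t$.  So
$t \geq \nu(u_0) \geq \gamma(N-e)$, as claimed.

After a fixed number of suspensions the $g_i$ are maps of spaces, and
$\Sigma^{2rj}C_j$ is a space.  So there is a constant $\kappa$,
independent of $N$, such that for $k \geq 2rN+\kappa$ the spectrum
$\Sigma^kZ \wedge (S^0 \cup_3 e^1)$ is the suspension spectrum of a simply
connected finite complex $Y$.  The reduced homology of $Y$ is a finite
3-group, and $x$ becomes an element of $\widetilde{ko}_k(Y)$.

Now let $n$ be large, take $k \leq n$ with $k \equiv 3 \pmod 4$, and put
$N = \lfloor (k-\kappa)/2r \rfloor$.  By the claim,
Proposition \ref{transplant} applies as soon as
$$
n-k < 4\gamma(N-e) = \frac{r-1}{3r}\, k + O(1).
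$$
It then shows that $d(n) \leq k$.  Hence
$d(n) \leq \frac{3r}{4r-1}\, n + O(1)$, with a constant depending on $r$.
Let $r$ tend to infinity.
\end{proof}

\section{Appendix}

\subsection{$ko$ of $K(\Z,3)$}

This computation was used in Proposition \ref{onto}.

\begin{proposition}\label{kz3}
Let $p$ be odd, $m = 2p^2+2$ and $K = K(\Z,3)$.  Then
$\widetilde{ko}_m(K;\Zpi) = 0$.
\end{proposition}

\begin{proof}
We use three known facts.  First, by Cartan, $H^*(K;\F_p)$ is the tensor
product of an exterior algebra on classes of degrees
$3, 2p+1, 2p^2+1, \dots$ and a polynomial algebra on the classes
$Q_j\iota$, $j \geq 1$, of degrees $2p^j+2$.  Second, this polynomial
algebra lies in the image of $BP^*(K)$, by Tamanoi \cite{Ta}.  Third, the
reduced mod $p$ $K$-homology of $K$ vanishes, by Anderson and Hodgkin
\cite{AH}.  In particular $\widetilde{KO}_*(K;\Zpi) = 0$.

The exterior generators have degree 3 mod 4, and only three of them have
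degree at most $m$.  So if $4 \mid i$ and $i \leq m$, the group
$H^i(K;\F_p)$ lies in the polynomial algebra.  Using the map
$BP \to ko_{(p)}$ and Nakayama's lemma, we conclude that
$ko^i_{(p)}(K) \to H^i(K;\Z_{(p)})$ is onto for these $i$.

Suppose $x \in \widetilde{ko}_m(K;\Zpi)$ is nonzero, and let $K^{(i)}$ be
the first skeleton from which it comes.  Then $4 \mid i$ and
$0 < i \leq m$, and $x$ is represented in the Atiyah-Hirzebruch spectral
sequence by a nonzero class $\bar x \in H_i(K;\Zpi)$.  Choose
$c \in H^i(K;\Z_{(p)})$ with $\pairing{c}{\bar x} \neq 0$, and lift it to
$\tilde c \in ko^i_{(p)}(K)$.  By connectivity $\tilde c$ vanishes on
$K^{(i-1)}$.  Therefore
$$
\pairing{\tilde c}{x} = \pairing{c}{\bar x} \neq 0
\quad \text{in} \quad
ko_{m-i}(pt;\Zpi) = KO_{m-i}(pt;\Zpi) = \Zpi .
$$
So $x$ has nonzero image in $\widetilde{KO}_m(K;\Zpi)$, contrary to the
third fact.
\end{proof}

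\subsection{A computation with formal groups}

We keep the notation of Section 4.3.

\begin{proposition}\label{newton}
There is a homogeneous relation of the form \eqref{relation}.
\end{proposition}

\begin{proof}
Modulo 3 the 3-series of $M$ is $h(y^3)$, where
$$
h(x) = v_1x + a_2x^2 + a_3x^3 + \cdots, \qquad a_j \in \Lambda .
$$
Here $a_2 = 0$, since it has degree 10.  Also $\nu(a_3) = 0$, since
$a_3 \equiv v_2$ mod $v_1$ and $3, v_1, v_2$ is a regular sequence in
$\pi_*M$.  The orientation $s$ of $ko$ has Chern character $2\sinh(x/2)$,
so its 3-series is $3s + v's^3$ for some $v' \in \pi_4ko$.

In $M \wedge ko$ the two orientations are related by
$y = b(s) = s + b_2s^2 + \cdots$, and the coefficient of $s^r$ is our
$b_r$.  Thus $b(v's^3) \equiv h(b(s)^3)$ mod 3.  The coefficient of $s^3$
shows that $v' \equiv v_1$.  Writing $\sigma = s^3$, we obtain
\begin{equation}\label{iso}
b(v_1\sigma) = h \Big( \sum_j b_j^3 \sigma^j \Big)
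\quad \text{in} \quad (\pi_*(M \wedge ko)/3)[[\sigma]] .
\end{equation}
The coefficient of $\sigma^j$ expresses $v_1b_j^3 - v_1^jb_j$ as a
polynomial over $\Lambda$ in $b_2, \dots, b_{j-1}$.  So, over the fraction
field $L$ of $\Lambda$, the equations for $2 \leq j \leq r$ define a
finite dimensional algebra.  The characteristic polynomial of $b_r$ on
this algebra kills $b_r$.  Its roots are the values of $b_r$ at the
solutions of these equations in an algebraic closure $\bar L$.

Extend $\nu$ to $\bar L$.  We claim that every solution has
$\nu(b_r) = -\gamma$.  Choose $\pi$ with $\pi^6 = v_1$, and put
$\tilde b_j = \pi^{j-1}b_j$.  Replace $\sigma$ by $\pi^3\sigma$ in
\eqref{iso} and divide by $\pi^9$.  Modulo $\sigma^{r+1}$ we get
$$
\sum_j \pi^{8(j-1)} \tilde b_j \sigma^j =
\tilde h \Big( \sum_j \tilde b_j^3 \sigma^j \Big), \qquad
\tilde h(x) = x + a_3x^3 + \pi^3a_4x^4 + \pi^6a_5x^5 + \cdots .
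$$
These are monic equations, so by induction every $\tilde b_j$ is integral.
Over the residue field the series $\chi = \sum \tilde b_j^3\sigma^j$
satisfies $\sigma = \chi + a_3\chi^3$.  Hence
$$
\chi = \sigma - a_3\sigma^3 + a_3^4\sigma^9 - a_3^{13}\sigma^{27} + \cdots .
$$
Since $r$ is a power of 3, it follows that $\tilde b_r$ is a unit.  So
$\nu(b_r) = -(r-1)/6$, as claimed.

The coefficients $c_i$ of the characteristic polynomial therefore satisfy
$c_0 \neq 0$ and $\nu(c_i) \geq \nu(c_0)+i\gamma$.  After multiplying by a
nonzero element of $\Lambda$ we may assume that they lie in $\Lambda$ and
that the relation holds in $\pi_*(M \wedge ko)/3$ itself.  Each
homogeneous component of the relation is again a relation.  We take a
component in which the constant term has the least valuation.
\end{proof}

\end{document}
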